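\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hd}{\mathsf{h}}

\title{On the Constant-Gap Sum Capacity of the Gaussian Interfering Multiple Access Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For several Gaussian networks that call for interference alignment, the sum capacity is known up to a constant number of bits once a small outage set of channel gains is excluded. Fritschek and Wunder obtained such a result for the symmetric Gaussian interfering multiple access channel (G-IMAC). Their proof uses a deterministic model, separate bit allocations for the different interference regimes, and a quantitative Khintchine--Groshev theorem. We give a short proof that needs none of these. One family of input distributions serves all users in all regimes, and its rate follows from the probability that two independent channel outputs nearly coincide. This estimate and a direct genie-aided converse lead to the same six linear inequalities. For an outage set of measure $\delta$, the gap in the lower bound improves from $2\log(1/\delta)+O(1)$ to $\log(1/\delta)+29$ bits.
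\end{abstract}

\section{Introduction}
Neighbouring cells that share a frequency band disturb each other, and exact capacity results for such networks are rare. Etkin, Tse and Wang \cite{ETW} showed how much can be learned from an approximation when they determined the capacity of the two-user Gaussian interference channel to within one bit. In larger networks, good schemes often have to align several interfering signals. For constant single-antenna channels, Motahari et al.\ \cite{Motahari} did this with scaled integer constellations, and obtained degrees of freedom (DoF) results from the Khintchine--Groshev theorem. Niesen and Maddah-Ali \cite{NM} sharpened the method to a constant-gap result for the X-channel, valid outside an outage set of small measure. Ordentlich, Erez and Nazer \cite{OEN} reached a result of the same type for the symmetric $K$-user interference channel by compute-and-forward.

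The basic model of a two-cell uplink is the Gaussian interfering multiple access channel (G-IMAC). Particular regimes of it are treated in \cite{Chaaban} and \cite{Joudeh}. For symmetric link strengths, Fritschek and Wunder \cite[Theorem~7]{FW} approximated its sum capacity over the whole interference range. They first solve a lower triangular deterministic model, distinguishing five ranges and more than a dozen sub-cases. They then carry the schemes over to the Gaussian channel with the minimum distance estimates of \cite{NM} and an extension of these, and transfer the converse by a comparison of the two models. We know of no other proof. Our aim is to prove their theorem directly on the Gaussian channel.

\subsection{Contributions}
The proof rests on two observations. First, the five terms in the capacity formula of \cite{FW} arise by eliminating one variable $r$ from six linear inequalities. This variable counts the bits of interference that a cell causes. Keeping it lets us treat all regimes at once, in both directions. Second, the received constellation does not need a minimum distance. It is enough that the output has large entropy, and this follows from a bound on its collision probability. Averaged over the direct gains, that probability is at most a sum of six terms, one for each inequality. Apart from textbook entropy inequalities, the only result we import is the coding theorem for the multiple access channel (MAC). The deterministic-model theorems of \cite{FW} are neither used nor reproved.

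Several ingredients are borrowed. Scaling the inputs so that the interference aligns is as in \cite{NM,FW}. Private signals at the noise level of the other receiver, and the form of our genie signals, come from \cite{ETW}. Dytso, Tuninetti and Devroye \cite{DTD} used sums of discrete and continuous inputs, with interference treated as noise, for the two-user interference channel. They also give a mutual information bound in terms of all pairwise distances, although their gap results rely on the minimum distance. Averaging near-collisions over a parameter is the idea of Kaufman's proof of the projection theorem \cite{Kaufman}. Dimensions of projected measures were linked to DoF in \cite{WSV}, and Davoodi and Jafar \cite{DJ} average collisions over channel gains to prove converses. Finally, the deterministic converse in \cite{FW} already compares the interference of a cell with that of each of its users, and \cite[Remark~2]{FW} outlines a direct Gaussian converse with a different genie.

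\subsection{Organization}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the result. Section~\ref{sec:analysis} contains the achievable scheme and the upper bound. Section~\ref{sec:diff} compares our scheme with that of \cite{FW} on an example. The elimination of $r$ is carried out in the Appendix.

\section{System Model}\label{sec:model}
\subsection{Notation}
Logarithms are to base two, $(a)^+:=\max(a,0)$, and $|J|$ is the length of an interval $J$. We write $H$ for entropy and $\hd$ for differential entropy. Bold letters are vectors. The index $j\in\{1,2\}$ denotes a cell, $l:=3-j$ the other cell, and $k\in\{1,2\}$ a user within a cell. The subscript of $n_i$ stands for ``interference''.

\subsection{The Gaussian Interfering Multiple Access Channel}
We use the symmetric model of \cite{FW}. Each of the four users has an independent message for the receiver of its own cell. Receiver $j$ observes the real signal
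\begin{equation}\label{eq:channel}
y^j=\sum_{k=1}^2 h_{jk}^j2^{n_k}x_{jk}+2^{n_i}\sum_{k=1}^2h_{lk}^jx_{lk}+z^j .
\end{equation}
The noise $z^j\sim\mathcal N(0,1)$ is i.i.d.\ over time and independent of the inputs, and every input has average power at most one. The exponents $n_1\ge n_2$ and $n_i$ are nonnegative integers. The eight fine gains lie in $(1,2]$, are constant, and are known to all nodes. We call $h_{jk}^j$ the \emph{direct gain} and $h_{jk}^l$ the \emph{cross gain} of user $k$ in cell $j$, and put
\begin{equation*}
g_{jk}:=h_{jk}^j/h_{jk}^l\in(\tfrac12,2),\qquad p:=(n_1-n_i)^+ .
\end{equation*}
The sum capacity $C_{\text{G-IMAC}}$ is the supremum of the sums of the four rates achievable with vanishing average error probability.

\section{Main Result}\label{sec:main}
\subsection{Constant-Gap Sum Capacity}
Let $D:=\min\{D_1,\dots,D_5\}$, where
\begin{align*}
D_1&:=2\max(p,n_i)+\min(p,n_i),\\
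D_2&:=\tfrac23\bigl(2\max(n_1,n_i)+p\bigr),\\
D_3&:=2n_1,\\
D_4&:=2\max(n_2,p,n_i),\\
D_5&:=\max(n_1,n_i)+\max(n_2,p).
\end{align*}

\begin{theorem}\label{thm:main}
Fix nonnegative integers $n_1\ge n_2$ and $n_i$, and let $\delta\in(0,1]$. Outside a set $B\subset(1,2]^{2\times4}$ of fine gains with Lebesgue measure at most $\delta$,
\begin{equation*}
D-\log(1/\delta)-29\;\le\;C_{\text{G-IMAC}}\;\le\;D+\log17 .
\end{equation*}
The upper bound holds for all fine gains.
\end{theorem}

The statement of \cite[Theorem~7]{FW} is $D-2\log(c_2/\delta)\le C_{\text{G-IMAC}}\le D+c_3$ for some constants $c_2,c_3$. It follows with $c_2=2^{15}$ and $c_3=\log17$. We prove the lower bound in Section~\ref{sec:ach} and the upper bound in Section~\ref{sec:conv}.

\subsection{The Rate Conditions}
Both proofs use another description of $D$. For $m\in\{0,1,2\}$, let $t_m$ be the largest of $p$ and the $n_k$ with $k>m$. Thus
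\begin{equation*}
t_0=n_1,\qquad t_1=\max(n_2,p),\qquad t_2=p .
\end{equation*}
Put $\bar t_m:=\max(t_m,n_i)$, and consider the six conditions
\begin{equation}\label{eq:six}
R\le t_m+mr,\qquad R+r\le\bar t_m+mr,\qquad m\in\{0,1,2\}.
\end{equation}
Here $R$ plays the role of the rate of one cell. If the parts of the first $m$ users that are visible in the other cell are revealed, at a cost of $r$ bits each, the remaining signal occupies $t_m$ bit-levels without the interference and $\bar t_m$ bit-levels with it.

\begin{lemma}\label{lem:lp}
Every real solution $(R,r)$ of \eqref{eq:six} has $2R\le D$. Moreover, there is a solution with $2R=D$ and $0\le r\le n_i$.
\end{lemma}
The proof is a substitution and is given in the Appendix.

\section{Analysis of the G-IMAC}\label{sec:analysis}
\subsection{Achievable Scheme}\label{sec:ach}
Take a solution of \eqref{eq:six} with $2R=D$ and $0\le r\le n_i$, and set $Q:=\lceil2^r\rceil$. Then $2^r\le Q\le\min(2^{r+1},2^{n_i})$. Let
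\begin{equation*}
v:=u+w,\qquad u\sim\mathrm{Unif}\bigl\{0,\tfrac1Q,\dots,\tfrac{Q-1}{Q}\bigr\},\qquad w\sim\mathrm{Unif}\bigl[0,2^{-n_i-1}\bigr],
\end{equation*}
where the common part $u$ and the private part $w$ are independent. The users take independent copies $v_{jk}=u_{jk}+w_{jk}$ and send $x_{jk}:=v_{jk}/h_{jk}^l$. These inputs lie in $[0,1]$, so the power constraint holds, and \eqref{eq:channel} becomes
\begin{equation}\label{eq:aligned}
y^j=g_{j1}2^{n_1}v_{j1}+g_{j2}2^{n_2}v_{j2}+2^{n_i}(v_{l1}+v_{l2})+z^j .
\end{equation}
A tilde marks a second, independent draw of all symbols and of the noise, with the same gains. The collision probability
\begin{equation*}
K_j:=\PP\bigl(|y^j-\tilde y^j|<1\bigr)
\end{equation*}
is a measurable function of the gains. We first show that it controls the rate.

\begin{lemma}\label{lem:rate}
For all fine gains, $C_{\text{G-IMAC}}\ge-\log(K_1K_2)-2r-10$.
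\end{lemma}
\begin{proof}
We use the MAC coding theorem \cite[Ch.~4]{EK}: for a memoryless MAC with independent inputs $X_1,X_2$ and output $Y$, any sum rate below $I(X_1,X_2;Y)$ can be divided between the users so that the error probability, averaged over i.i.d.\ codebooks, tends to zero. (For real alphabets, the decoder applies the finite-alphabet rule to finely quantized codewords and outputs.)

Draw all four codebooks i.i.d.\ from the above distribution. Averaged over the codebooks of cell $l$, the interference at receiver $j$ is i.i.d.\ noise, so this receiver sees a memoryless MAC. The sum of the two averaged error probabilities tends to zero, so some choice of codebooks serves both cells. Hence $C_{\text{G-IMAC}}$ is at least the sum over $j$ of
\begin{equation*}
I(v_{j1},v_{j2};y^j)\ge H(\lfloor y^j\rfloor)-H(\lfloor y^j\rfloor\mid v_{j1},v_{j2}).
\end{equation*}
By Jensen's inequality, $H(\lfloor y^j\rfloor)\ge-\log\PP(\lfloor y^j\rfloor=\lfloor\tilde y^j\rfloor)\ge-\log K_j$.

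The aligned sum $u_{l1}+u_{l2}$ takes fewer than $2Q$ values, so its entropy is at most $r+2$. Given this sum and $v_{j1},v_{j2}$, the output $y^j$ has variance $25/24$, and so $\lfloor y^j\rfloor$ has variance at most $(\sqrt{25/24}+\frac12)^2<3$. An integer random variable with variance below $3$ has entropy at most $\frac12\log\bigl(2\pi e(3+\frac1{12})\bigr)<3$, as one sees by adding an independent $\mathrm{Unif}[0,1]$ variable and using the Gaussian maximum entropy bound. Therefore $H(\lfloor y^j\rfloor\mid v_{j1},v_{j2})\le r+5$.
\end{proof}

To bound $K_j$ we let the direct gains be random. The next lemma says that a random gain spreads out the difference of two symbols whose common parts differ.

\begin{lemma}\label{lem:spread}
Let $\xi:=v-\tilde v$, and let $h\sim\mathrm{Unif}(1,2]$ be independent of the symbols. For every interval $J$,
\begin{align}
\PP(\xi\in J)&\le|J|+1/Q,\label{eq:count}\\
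\PP(u\ne\tilde u,\ h\xi\in J)&\le5|J|.\label{eq:spread}
\end{align}
\end{lemma}
\begin{proof}
Given $w$ and $\tilde v$, at most $Q|J|+1$ of the $Q$ values of $u$ put $\xi$ in $J$. This gives \eqref{eq:count}.

If $u\neq\tilde u$, then $|\xi|\ge1/Q-2^{-n_i-1}\ge1/(2Q)$. Given $\xi>0$, the product $h\xi$ is uniform on $(\xi,2\xi]$. So the measure on the left of \eqref{eq:spread} has, at $x>0$, the density
\begin{equation*}
f(x)=\EE\Bigl[\xi^{-1}\mathbf 1\{u\ne\tilde u,\ x/2\le\xi<x\}\Bigr].
\end{equation*}
It vanishes for $x\le1/(2Q)$. For larger $x$, \eqref{eq:count} gives $f(x)\le\frac2x\bigl(\frac x2+\frac1Q\bigr)\le5$. The case $x<0$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:coll}
Fix the cross gains, and let the two direct gains of cell $j$ be independent and uniform on $(1,2]$. Then $\EE K_j\le660\cdot2^{-R-r}$.
\end{lemma}
\begin{proof}
Probabilities now include the direct gains. With $\xi_{jk}:=v_{jk}-\tilde v_{jk}$, we have $\EE K_j=\PP(|S+T|<1)$, where
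\begin{equation*}
S:=g_{j1}2^{n_1}\xi_{j1}+g_{j2}2^{n_2}\xi_{j2},\qquad T:=2^{n_i}(\xi_{l1}+\xi_{l2})+z^j-\tilde z^j .
\end{equation*}
Note that $T$ is independent of the direct gains and the symbols of cell $j$. We split according to the first user whose common part changes:
\begin{equation*}
E_0:=\{u_{j1}\ne\tilde u_{j1}\},\quad
E_1:=\{u_{j1}=\tilde u_{j1},\,u_{j2}\ne\tilde u_{j2}\},\quad
E_2:=\{u_{j1}=\tilde u_{j1},\,u_{j2}=\tilde u_{j2}\}.
\end{equation*}
On $E_m$ the first $m$ common parts agree, and this agreement has probability $Q^{-m}$. We claim that for every interval $J$ of length two,
\begin{equation}\label{eq:claim}
\PP(E_m,\ S\in J)\le20\,Q^{-m}2^{-t_m}.
\end{equation}
If $t_m=p$, condition on everything except $w_{j1}$. This determines whether $E_m$ occurs, and leaves $S$ uniform on an interval of length at least $2^{n_1-n_i-2}$. The probability is thus at most $Q^{-m}\min(1,8\cdot2^{n_i-n_1})\le8\,Q^{-m}2^{-p}$. Otherwise $m\le1$ and $t_m=n_k$ with $k=m+1$. Condition on everything except the direct gain and the symbols of user $k$ in cell $j$. This determines whether the first $m$ common parts agree. The event $E_m$ further requires $u_{jk}\ne\tilde u_{jk}$, while $S\in J$ confines $h_{jk}^j\xi_{jk}$ to an interval of length $2h_{jk}^l2^{-n_k}\le4\cdot2^{-t_m}$. Now \eqref{eq:spread} gives \eqref{eq:claim}.

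On $E_m$, the quantity $2^{n_k}|\xi_{jk}|$ is at most $2^p$ for $k\le m$ and at most $2^{n_k}$ for $k>m$. Hence $|S|\le4\cdot2^{t_m}$, and a collision requires $|T|\le5\cdot2^{t_m}$. Applying \eqref{eq:count} to $\xi_{l1}$, with the other terms of $T$ fixed, yields
\begin{equation*}
\PP(|T|\le5\cdot2^{t_m})\le\min\bigl(1,\ Q^{-1}+10\cdot2^{t_m-n_i}\bigr)\le Q^{-1}+10\cdot2^{t_m-\bar t_m}.
\end{equation*}
We condition on $T$, use \eqref{eq:claim} with $J=(-T-1,-T+1)$, and recall that $Q\ge2^r$:
\begin{align*}
\EE K_j&\le\sum_{m=0}^2 20\,Q^{-m}2^{-t_m}\,\PP(|T|\le5\cdot2^{t_m})\\
&\le\sum_{m=0}^2\Bigl(20\cdot2^{-(t_m+mr)-r}+200\cdot2^{-(\bar t_m+mr)}\Bigr).
\end{align*}
By \eqref{eq:six}, each of the six powers of two is at most $2^{-R-r}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $B$ be the set of fine gains for which
\begin{equation*}
K_1K_2>660^2\,2^{-2R-2r}/\delta .
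\end{equation*}
For fixed cross gains, \eqref{eq:aligned} shows that $K_j$ depends only on the direct gains of cell $j$. So $K_1$ and $K_2$ are independent, and $\EE[K_1K_2]\le660^2\,2^{-2R-2r}$ by Lemma~\ref{lem:coll}. Markov's inequality and integration over the cross gains show that $B$ has measure at most $\delta$. Outside $B$, Lemma~\ref{lem:rate} and $660^2<2^{19}$ give $C_{\text{G-IMAC}}\ge2R-\log(1/\delta)-29$, where $2R=D$.
\end{proof}

\subsection{Upper Bound}\label{sec:conv}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Consider codes of length $N\to\infty$ with vanishing error probability, in which cell $j$ has sum rate $R_j$. Write $\mathbf x_j:=(\mathbf x_{j1},\mathbf x_{j2})$ for the codewords of cell $j$, and $\mathbf x:=(\mathbf x_1,\mathbf x_2)$. Let $\hd_0:=\frac N2\log(2\pi e)$ be the entropy of a noise vector. Define the interference caused by cell $j$, and its size $r_j$, by
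\begin{equation*}
\mathbf a_j:=2^{n_i}\bigl(h_{j1}^l\mathbf x_{j1}+h_{j2}^l\mathbf x_{j2}\bigr),\qquad
Nr_j:=I(\mathbf x_j;\mathbf y^l\mid\mathbf x_l)=\hd(\mathbf a_j+\mathbf z^l)-\hd_0 .
\end{equation*}
Fano's inequality gives $N(R_j-\epsilon_N)\le I(\mathbf x_j;\mathbf y^j)$ with $\epsilon_N\to0$. By the independence of the cells and by the chain rule, respectively,
\begin{equation}\label{eq:fano}
N(R_j-\epsilon_N)\le I(\mathbf x;\mathbf y^j-\mathbf a_l),\qquad
N(R_j+r_l-\epsilon_N)\le I(\mathbf x;\mathbf y^j).
\end{equation}

Fix $j$. For each of its users, take the genie signal $\mathbf s_k:=2^{n_i}h_{jk}^l\mathbf x_{jk}+\mathbf z_k$, where $\mathbf z_1,\mathbf z_2$ are new independent standard Gaussian vectors. The entropy of $\mathbf s_k$ equals that of $\mathbf a_j+\mathbf z^l$ conditioned on the other codeword of cell $j$. Hence $\hd(\mathbf s_k)-\hd_0\le Nr_j$.

Let $\mathbf y$ be either $\mathbf y^j-\mathbf a_l$ or $\mathbf y^j$, let $m\in\{0,1,2\}$, and put $\mathbf e:=\mathbf y-\sum_{k\le m}g_{jk}2^{n_k-n_i}\mathbf s_k$. Revealing the first $m$ genie signals gives
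\begin{equation}\label{eq:genie}
I(\mathbf x;\mathbf y)\le\hd(\mathbf s_1,\dots,\mathbf s_m,\mathbf y)-(m+1)\hd_0\le Nmr_j+\hd(\mathbf e)-\hd_0 .
\end{equation}
For $\mathbf y=\mathbf y^j-\mathbf a_l$ we have
\begin{equation*}
\mathbf e=-\sum_{k\le m}g_{jk}2^{n_k-n_i}\mathbf z_k+\sum_{k>m}h_{jk}^j2^{n_k}\mathbf x_{jk}+\mathbf z^j .
\end{equation*}
The three terms are independent, and the two that belong to the users have coefficients of size at most $2\cdot2^{t_m}$. So the variance of $\mathbf e$, averaged over the coordinates, is at most $9\cdot4^{t_m}$. For $\mathbf y=\mathbf y^j$, the independent term $\mathbf a_l$ adds at most $8\cdot4^{n_i}$, for a total of at most $17\cdot4^{\bar t_m}$. With $c:=\frac12\log17$, the Gaussian maximum entropy bound shows that $\hd(\mathbf e)-\hd_0$ is at most $N(t_m+c)$ in the first case and at most $N(\bar t_m+c)$ in the second. Now \eqref{eq:fano} and \eqref{eq:genie} yield
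\begin{equation*}
R_j-c-\epsilon_N\le t_m+mr_j,\qquad R_j-c-\epsilon_N+r_l\le\bar t_m+mr_j .
\end{equation*}
Averaging over $j$ shows that $R=\frac12(R_1+R_2)-c-\epsilon_N$ and $r=\frac12(r_1+r_2)$ solve \eqref{eq:six}. Lemma~\ref{lem:lp} gives $R_1+R_2\le D+\log17+2\epsilon_N$, and we let $N\to\infty$.
\end{proof}

\section{On the Difference between Minimum Distance and Collision Probability}\label{sec:diff}
Take the example $(n_1,n_2,n_i)=(11\Delta,10\Delta,5\Delta)$ of \cite[Section~VII]{FW}. Here $D=17\Delta$ and $r=2.5\Delta$, which is also the size of the aligned blocks used there. The interference arrives between the bit-levels $2.5\Delta$ and $5\Delta$, inside the lowest $6\Delta$ levels available to the private signal. To keep a minimum distance, the scheme of \cite{FW} cuts the private signal into two blocks around the interference. This layout needs its own decoding lemma, and it changes when the parameters move to another regime.

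In our scheme the private signal fills all $6\Delta$ levels, and single symbols need not be recoverable. Outside the outage set, the quantized output still has entropy $11\Delta$, of which the interference accounts for $2.5\Delta$, up to terms independent of $\Delta$. Random coding delivers the remaining $8.5\Delta$ bits per cell, and no bit-levels have to be assigned.

\section{Conclusions}
We have proved the constant-gap theorem of Fritschek and Wunder for the symmetric G-IMAC with one scheme and one genie argument. Both lead to the conditions \eqref{eq:six}, so the interference regimes never have to be separated. The constants are explicit, and the dependence of the gap on $\log(1/\delta)$ is halved. Some outage set is unavoidable. If $n_1=n_2=n_i=n$ and all fine gains are equal, the two outputs are statistically equivalent and either receiver can decode all messages. The sum capacity is then at most $n+\frac12\log17$, whereas $D=4n/3$.

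\appendix[Proof of Lemma~\ref{lem:lp}]
The second condition of \eqref{eq:six} for $m=0$ reads $r\le\bar t_0-R$. The other five conditions stay true when $r$ increases. For a given $R$, the system therefore has a solution if and only if $r=\bar t_0-R$ is one. Substitute this value and note that $\bar t_0=\max(n_1,n_i)=p+n_i$. The first condition for $m=0,1,2$ becomes
\begin{equation*}
2R\le2t_0=D_3,\qquad 2R\le\bar t_0+t_1=D_5,\qquad 2R\le\tfrac23(2\bar t_0+t_2)=D_2,
\end{equation*}
and the second condition for $m=1,2$ becomes
\begin{equation*}
2R\le2\bar t_1=D_4,\qquad 2R\le\bar t_0+\bar t_2=p+n_i+\max(p,n_i)=D_1 .
\end{equation*}
So a solution exists exactly when $2R\le D$. All $t_m$ and $\bar t_m$ are at least $p$, so these formulas also give $p\le D/2\le t_0\le\bar t_0$. Hence $r=\bar t_0-D/2$ lies in $[0,n_i]$.\hfill$\square$

\end{document}
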